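\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\Fam}{\mathfrak F}
\newcommand{\PF}{\operatorname{PF}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\simu}{\preccurlyeq}
\newcommand{\grp}[2]{{#1}^{\langle #2\rangle}}
\newcommand{\head}[1]{\mathsf h_{#1}}
\newcommand{\link}{\mathsf c}

\title{Stochastic Cellular Automata:\\ Primes, Spectra and Partial Universality}
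\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arrighi, Schabanel and Theyssier showed that no stochastic cellular automaton is intrinsically universal, because simulation is constrained by the prime factors of the number of random symbols. This paper determines the full extent of that obstruction. The \emph{spectrum} of an automaton is the family of finite sets of primes from which the random source of a simulator can be built. We prove that, apart from the trivial one, the spectra are exactly the non-empty upward closed families whose members have a prime in common and which are recursively enumerable (in dimension one) or $\Sigma^0_2$ (in higher dimensions). Each of them is realized by an automaton whose probabilities have a single prime in their denominators. Thus an automaton may have no least set of primes, and may require primes that none of its probabilities reveal. Whether an automaton can be run on fair bits is undecidable, already in dimension one and for dyadic probabilities.
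\end{abstract}

\section{Introduction}

\paragraph{A motivation: which dice does a simulation need?}
A stochastic cellular automaton (SCA) updates each cell from the nearby states and the nearby rolls of a fair die. Arrighi, Schabanel and Theyssier \cite{AST0,AST} extended to this model the intrinsic simulations of deterministic automata \cite{DMOT}, and found that universality is governed by the set $\PF(\cA)$ of primes dividing the number of faces of the die. Their result has two sides \cite[Section~8]{AST}. If $\cB$ simulates $\cA$ and no iterate of $\cA$ is deterministic, then $\PF(\cA)$ and $\PF(\cB)$ intersect, so no SCA is universal. On the other hand, for each finite set $P$ of primes, one automaton $\cU_P$ built on these primes simulates every $\cA$ with $\PF(\cA)\subseteq P$.

A wide gap separates the necessary condition $\PF(\cA)\cap P\neq\varnothing$ from the sufficient condition $\PF(\cA)\subseteq P$, and we know of no later work that narrows it. We study the family of all $P$ such that $\cU_P$ simulates $\cA$, which we call the \emph{spectrum} of $\cA$.

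\paragraph{A challenge: primes that the probabilities do not show.}
The obstruction of \cite{AST} comes from the denominators of the probabilities of patterns. It is natural to guess that these denominators decide everything, as they do when one samples a single finite distribution. The guess fails because of locality. Two distant cells can have a dyadic joint law although every local way of producing it uses a non-dyadic choice. To prove such a statement, one has to control simulators of unbounded radius and unbounded alphabet.

\paragraph{Results on stochastic simulation.}
We classify the spectra in every dimension (Theorem~\ref{thm:main}). The theorem of \cite{AST} says that any two members of a non-trivial spectrum intersect. In fact all of them have a prime in common, so that for instance $\{2,3\}$, $\{3,5\}$ and $\{2,5\}$ never occur together. The main point is the converse: \emph{besides upward closure and a computability bound, there is no other constraint}. For example, there are automata with dyadic probabilities that can be simulated from a die with $n$ faces exactly when
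\begin{itemize}
\item $n$ is divisible by $6$;
\item $n$ is divisible by $6$ or by $10$;
\item $n$ is even and has a prime factor in a prescribed non-empty recursively enumerable set.
\end{itemize}
In these examples, an admissible set of primes reproduces the automaton with no rescaling at all, while any other set fails for the most permissive notion of simulation (Theorem~\ref{thm:real}). All spectra also occur among the usual, correlation-free, probabilistic automata (Corollary~\ref{cor:cf}).

\paragraph{Results on computability.}
Equality of two one-dimensional SCA is decidable \cite{AST}. We show that it is nevertheless undecidable whether a given one is equal to, or simulated by, an SCA using fair bits. This problem is $\Sigma^0_1$-complete in dimension one and $\Sigma^0_2$-complete in higher dimensions (Corollary~\ref{cor:undec}).

\paragraph{Earlier ideas.}
We turn the choice of a random source into a non-negative factorization problem. Non-negative matrix factorizations of a prescribed size are known to depend on the field \cite{CKMSW} and to encode arbitrary bounded semialgebraic sets \cite{Shitov}. Lemma~\ref{lem:quad} is a statement of that kind in a group algebra. In our problem no size is prescribed, and Lemma~\ref{lem:rigid} supplies one, through a classical kind of Markov chain argument showing that a cocycle is a coboundary. Our counters guess and check a whole run in one step, like the encoding of probabilistic automata in \cite[Section~4.2]{AST}. Our masks follow Kari's idea of letting a tiling control a layer of modular sums \cite{Kari}. In dimension one we use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}.

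\paragraph{Plan.}
Section~\ref{sec:def} fixes notation. Section~\ref{sec:spec} states the classification and proves that its conditions are necessary. Sections~\ref{sec:wire} and~\ref{sec:arith} develop the two tools used in Section~\ref{sec:real} to prove that they are sufficient. Section~\ref{sec:cons} draws consequences and Section~\ref{sec:open} lists open questions.

\section{Standard Definitions}\label{sec:def}

We follow \cite{AST}, in an arbitrary dimension $d\geq1$. An SCA $\cA$ has a finite set of states $Q$, a finite set of random symbols $R$, and a map $F:Q^{\Z^d}\times R^{\Z^d}\to Q^{\Z^d}$ given by a translation-invariant local rule. Its \emph{stochastic global function} $\cS_\cA$ sends $c$ to the law of $F(c,s)$, where the symbols of $s$ are independent and uniform. The \emph{probabilities of $\cA$} are the values of the measures $\cS_\cA(c)$ on cylinders. The SCA is \emph{correlation-free} if each cell reads only its own random symbol. The iterate $\cA^t$ uses fresh symbols at each step.

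We write $\PF(n)$ for the set of prime factors of $n$, and $\PF(\cA)=\PF(|R|)$. Throughout, $P$ is a finite set of primes and $\Z[1/P]$ is the ring of rationals whose denominators have all their prime factors in $P$. If $\PF(\cA)\subseteq P$, the probabilities of $\cA$ lie in $\Z[1/P]$.

The \emph{rescaling} $\grp{\cA}{m,t,z}$ performs $t$ steps, shifts by $z$, and packs cubes of side $m$ into single cells. Its random alphabet is a power of $R$. A \emph{restriction} keeps a stable set of states, and a \emph{projection} merges states compatibly with $F$. Neither changes $R$. One writes $\cA\simu_i\cB$ (resp.\ $\simu_\pi$, $\simu_m$) if a rescaling of $\cA$ has the same stochastic global function as a restriction (resp.\ a projection, a projection of a restriction) of a rescaling of $\cB$.

Our proofs use two results of \cite{AST}: $\cS_\cA=\cS_\cB$ implies $\cS_{\cA^t}=\cS_{\cB^t}$ for all $t$ (Section~3.3 there), and the equality $\cS_\cA=\cS_\cB$ is decidable when $d=1$ (Section~6.1 there).

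\section{Spectra}\label{sec:spec}

\subsection{The classification}

\begin{definition}
The \emph{spectrum} $\Spec(\cA)$ is the family of all $P$ such that $\cA\simu\cB$ for some $\cB$ with $\PF(\cB)\subseteq P$. A \emph{$P$-presentation} of $\cA$ is an SCA $\cB$ with $\cS_\cB=\cS_\cA$ and $\PF(\cB)\subseteq P$.
\end{definition}

The choice of the pre-order does not matter.

\begin{fact}\label{fact:pres}
For each of $\simu_i,\simu_\pi,\simu_m$, we have $P\in\Spec(\cA)$ if and only if some $\grp{\cA}{m,t,0}$ has a $P$-presentation.
\end{fact}
\begin{proof}
Rescalings, restrictions and projections preserve $\PF$. A simulation therefore provides a $P$-presentation of some $\grp{\cA}{m,t,z}$, and a deterministic local rule undoes the shift. Conversely, a presentation of $\grp{\cA}{m,t,0}$ simulates $\cA$ in all three senses.
\end{proof}

By the partial universality theorem of \cite{AST}, $P\in\Spec(\cA)$ is also equivalent to $\cA\simu_i\cU_P$.

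\begin{theorem}\label{thm:main}
A family $\Fam$ of finite sets of primes is the spectrum of a $d$-dimensional SCA if and only if:
\begin{enumerate}
\item[\textup{(S1)}] $\Fam$ is non-empty and closed under taking finite supersets;
\item[\textup{(S2)}] either $\varnothing\in\Fam$, or some prime belongs to every member of $\Fam$;
\item[\textup{(S3)}] $\Fam$ is recursively enumerable if $d=1$, and is $\Sigma^0_2$ if $d\geq2$.
\end{enumerate}
\end{theorem}

If $\varnothing\in\Fam$, then $\Fam$ is the trivial family of all finite sets, which is the spectrum of any deterministic automaton. In the other case we prove sufficiency in the following stronger form.

\begin{theorem}\label{thm:real}
Let $\Fam$ satisfy \textup{(S1)} and \textup{(S3)}, and let $p$ be a prime belonging to all its members. There is a $d$-dimensional SCA $\cA$ such that:
\begin{enumerate}
\item[\textup{(a)}] $\cS_{\cA^t}=\cS_\cA$ for all $t\geq1$, and all probabilities of $\cA$ lie in $\Z[1/p]$;
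\item[\textup{(b)}] $\Spec(\cA)\subseteq\Fam$;
\item[\textup{(c)}] $\cA$ itself has a $P$-presentation for every $P\in\Fam$.
\end{enumerate}
It can be computed from $p$, one member of $\Fam$, and an index for $\Fam$.
\end{theorem}

\subsection{The conditions are necessary}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Condition (S1) is clear, since $\PF(\cA)\in\Spec(\cA)$.

Suppose that no prime is common to all members of $\Spec(\cA)$. Members are finite sets, so finitely many of them, $P_1,\dots,P_k$, already have empty intersection. Each $P_j$ presents some $\grp{\cA}{m_j,t_j,0}$, hence also $\grp{\cA}{m_j,t,0}$ with $t=t_1\cdots t_k$. The probabilities of $\cA^t$ then lie in $\bigcap_j\Z[1/P_j]=\Z$. So $\cA^t$ is deterministic and $\varnothing\in\Spec(\cA)$. This proves (S2).

By Fact~\ref{fact:pres}, $P\in\Spec(\cA)$ asserts the existence of $m$, $t$ and $\cB$ satisfying an equality of stochastic global functions. This equality is decidable if $d=1$. In any dimension it is $\Pi^0_1$, since it can be checked window by window. This proves (S3).
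\end{proof}

Note that $\varnothing\in\Spec(\cA)$ means that some \emph{iterate} of $\cA$ is deterministic. The non-determinism hypothesis in \cite[Section~8.1]{AST} has to be read as excluding this case. Indeed, consider the rule that sends $0$ and $1$ to $0$, and sends $2$ at random to $0$ or $1$. Its square is the same whatever die is used. The non-universality result of \cite{AST} is unaffected.

\section{Wires and Gauges}\label{sec:wire}

Let $G$ be a $p$-group of order $N>1$. For $x$ in the group algebra $\Q G$, we write $x(g)$ for the coefficient of $g$ and $\aug(x)$ for the sum of the coefficients. The notations $x\geq0$, $\|x\|_1$ and $\|x\|_\infty$ refer to the coefficients. Let $J=\sum_{g\in G}g$, so that $xJ=Jx=\aug(x)J$. The bilinear form $(x,y)\mapsto(xy)(1)$ is non-degenerate.

A \emph{gauge} is an invertible $x\in\Q G$ with $\aug(x)=1$. A \emph{test} is a finite family $(f_o)$ of elements of $\Z[1/p]G$ with $\sum_of_o=J$. Its members may have negative coefficients.

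\subsection{One law, many rules}

Fix a gauge $x$. Left, right and horizontal refer to the first axis. Every horizontal edge between two cells carries an independent uniform hidden element of $G$. For a given cell, let $h^-$ and $h^+$ be the elements on its left and right edges. A cell may play one of three roles:
\begin{itemize}
\item a \emph{wire cell} outputs $h^-(h^+)^{-1}$ with weight $1$;
\item a \emph{left end} with test $(f_o)$ outputs $o$ with weight $(f_ox)(h^+)$;
\item a \emph{right end} with test $(f'_o)$ outputs $o$ with weight $(x^{-1}f'_o)\bigl((h^-)^{-1}\bigr)$.
\end{itemize}
At each cell the weights add up to $1$. The weight of a pattern of outputs on a finite set of cells is the average, over the hidden elements, of the product of the weights of these cells. When all local weights are non-negative, this describes an SCA and weights are probabilities.

\begin{lemma}\label{lem:inv}
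The weight of any pattern lies in $\Z[1/p]$ and does not depend on $x$. For a left end followed by $L\geq1$ wire cells and a right end, let $Y$ be the product of the wire outputs from left to right. The total weight of the patterns with end outputs $o,o'$ and $Y=g$ is
\[N^{-2}(f_of'_{o'})(g).\]
\end{lemma}
\begin{proof}
The wire cells of the pattern join the edges into runs, and the average factors over the runs. Consider a run with hidden elements $h_0,\dots,h_L$ and outputs $y_1,\dots,y_L$, where $L\geq0$. Its extremities contribute $(fx)(h_0)$ and $(x^{-1}f')(h_L^{-1})$, where we take $f=J$ or $f'=J$ if the pattern has no corresponding end there. Given the outputs, $h_0$ determines the other elements, and $h_L^{-1}=h_0^{-1}y_1\cdots y_L$. The factor of the run is thus
\[N^{-L-1}\sum_{h_0}(fx)(h_0)\,(x^{-1}f')(h_0^{-1}y_1\cdots y_L)=N^{-L-1}(ff')(y_1\cdots y_L).\]
For $L\geq1$, exactly $N^{L-1}$ sequences of outputs have a given product.
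\end{proof}

In particular, the output of a single wire cell is uniform on $G$.

\subsection{Every presentation defines a gauge}

Consider an SCA $\cA$ having blank cells, wire cells, and right ends with a test $(f'_o)$. Let $c_L$ be the configuration with wire cells at positions $1,\dots,L$ of the first axis, a right end at $L+1$, and blanks elsewhere.

A \emph{probe} consists of a fixed finite pattern, written over $c_L$ in such a way that $1,\dots,L$ remain wire cells, and an event $E$ depending on the outputs of a fixed finite set of cells. We require that there be $f_E\in\Q G$, the \emph{effect} of the probe, such that for all large $L$ and all $o,g$,
\begin{equation}\label{eq:probe}
\Pr[E,\ \text{the right end outputs }o,\ Y=g]=N^{-2}(f_Ef'_o)(g).
\end{equation}
For instance, each output of a left end at position $0$ gives a probe.

\begin{lemma}\label{lem:rigid}
Suppose that the effects of the probes span $\Q G$, and that the $f'_o$ do too. If some $\grp{\cA}{m,1,0}$ has a $P$-presentation, then there is a gauge $x$ such that all the elements $f_Ex$ and $x^{-1}f'_o$ have non-negative coefficients in $\Z[1/P]$.
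\end{lemma}

\noindent\emph{Outline of the proof.} The correlation \eqref{eq:probe} does not decay with $L$. This forces the product of the wire outputs to telescope in any presentation, so that it splits into two independent factors.

\begin{proof}
We use the presentation to generate the outputs, placing the random symbol of each block at a corner of that block. Let $\rho$ bound the distance, in original cells, at which states and symbols are read. Choose a multiple $\Lambda>2\rho$ of $2m$. Slab $j$ consists of the cells with first coordinate in $[j\Lambda,(j+1)\Lambda)$. Let $s_j$ collect the symbols of slab $j$ within distance $\rho$ of the first axis. The $s_j$ are independent and uniform on a finite set $S$.

Away from the probe and the right end, the product of the wire outputs on $[(j+\frac12)\Lambda,(j+\frac32)\Lambda)$ equals $\gamma(s_j,s_{j+1})$ for one fixed function $\gamma:S^2\to G$. Given a probe, choose $j\geq1$ so that its pattern and the cells defining $E$ lie in slabs of index less than $j$. Take $L=(j+n+1)\Lambda$ with $n$ large. Then
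\[Y=Y^-\,\gamma(s_j,s_{j+1})\cdots\gamma(s_{j+n-1},s_{j+n})\,Y^+.\]
Here $E$ and $Y^-$ depend on slabs of index at most $j$, while $Y^+$ and the output $o$ of the right end depend on slabs of index at least $j+n$. The law of $(E,Y^-,s_j)$ does not depend on $n$. By translation invariance, the law of $(o,Y^+,s_{j+n})$ depends neither on $n$ nor on the probe.

Let $T$ be the Markov kernel on $S\times G$ that moves from $(s,h)$ to $(s',h\gamma(s,s'))$ with $s'$ uniform. Put
\[\alpha_E(s,h)=\Pr[E,\ s_j=s,\ Y^-=h],\qquad \beta_o(s,h)=\Pr[o,\ hY^+=1\mid s_{j+n}=s].\]
Taking $g=1$ in \eqref{eq:probe} gives $\alpha_ET^n\beta_o=N^{-2}(f_Ef'_o)(1)$ for all large $n$. The same holds with $T^n$ replaced by its Ces\`aro limit $\Pi$. By the spanning hypothesis, the right-hand sides form a matrix of rank $N$. The rank of $\Pi$ is the number of closed irreducible classes of $T$, so there are at least $N$ such classes.

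Each class contains a point above every $s\in S$, and $S\times G$ has only $N|S|$ points. Hence each class is the graph of a function. Let $\varphi:S\to G$ be one of these functions. As its graph is closed,
\[\gamma(s,s')=\varphi(s)^{-1}\varphi(s')\quad\text{for all }s,s'.\]
So $Y$ is the product of $Y^-\varphi(s_j)^{-1}$ and $\varphi(s_{j+n})Y^+$. Define
\[\ell_E(g)=N\Pr[E,\ Y^-\varphi(s_j)^{-1}=g],\qquad \ell'_o(g)=N\Pr[o,\ \varphi(s_{j+n})Y^+=g].\]
These are non-negative elements of $\Z[1/P]G$. By independence and \eqref{eq:probe}, $\ell_E\ell'_o=f_Ef'_o$ for all probes and all $o$.

Write $1$ as a linear combination of the $f_E$, and let $x$ be the same combination of the $\ell_E$. Define $x'$ likewise from the $f'_o$ and the $\ell'_o$. Bilinearity gives $xx'=1$, $\ell_Ex'=f_E$ and $x\ell'_o=f'_o$. Since $\Q G$ has finite dimension, $x'=x^{-1}$. Therefore $f_Ex=\ell_E$ and $x^{-1}f'_o=\ell'_o$. Finally, $\sum_o\aug(\ell'_o)=N=\sum_o\aug(f'_o)$ yields $\aug(x)=1$.
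\end{proof}

\paragraph{Example.}
Take $G=\{1,g\}$ and $\delta=(1-g)/2$. The gauges are the elements $J/2+\lambda\delta$ with $\lambda\neq0$. Use the left and right tests
\[\bigl(\tfrac38J+\delta,\ \tfrac38J-\delta,\ \tfrac14J\bigr)\quad\text{and}\quad\bigl(\tfrac38J+\tfrac12\delta,\ \tfrac38J-\tfrac12\delta,\ \tfrac14J\bigr).\]
The weights depending on $\lambda$ are $\frac38\pm\frac\lambda2$ and $\frac38\pm\frac1{4\lambda}$. They are non-negative exactly when $\frac23\leq|\lambda|\leq\frac34$. Let each cell keep its role and overwrite its output at every step. By Lemma~\ref{lem:inv}, all these values of $\lambda$ define the same stochastic global function, and its probabilities are dyadic. By Lemma~\ref{lem:rigid}, $P$ is in its spectrum if and only if $2\in P$ and $\Z[1/P]$ has a unit in $[\frac23,\frac34]$. No power of $2$ lies in this interval, whereas the numbers $2^aq^b$ with $a,b\in\Z$ are dense in the positive reals for every odd prime $q$. So this automaton needs an odd prime, and any odd prime will do.

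\section{From Arithmetic to Gauges}\label{sec:arith}

\subsection{Describing a family by quadratic conditions}

Fix $\Fam$ and $p$ as in Theorem~\ref{thm:real}. Let $W=\{n\geq1:\PF(n)\in\Fam\}$ and fix $\bar w\in W$. There are a finite system $\mathcal E$ of integer polynomial equations of degree at most $2$ in $k\geq2$ variables, and a recursively enumerable set $H$ of positive integers, \emph{empty if $d=1$}, such that
\begin{equation}\label{eq:W}
W=\{w_1:\ w\in\N^k\text{ solves }\mathcal E,\ w_1\geq1,\ w_2\notin H\}.
\end{equation}
For $d=1$, we use the theorem that every recursively enumerable set is, effectively, a projection of the set of solutions in $\N$ of a polynomial equation \cite{Mat}. Auxiliary variables reduce the degree. For $d\geq2$, the set $W$ is $\Sigma^0_2$, so for a suitable $H$ we have $w_1\in W$ if and only if $(w_1+w_3)^2+w_1\notin H$ for some $w_3\in\N$. The single equation $w_2=(w_1+w_3)^2+w_1$ then suffices.

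Let $D=k+3$ and $B=([-1,1]\cap\Q)^D$. We consider the following conditions on $a=(u,v_1,\dots,v_k,\xi,\zeta)\in B$.
\begin{enumerate}
\item[(A1)] For each equation $q=0$ of $\mathcal E$, the quadratic form $u^2q(v/u)$ vanishes. Moreover $\xi v_1=u$, $(\zeta-1/\bar w)^2\leq u^2$, and $uv_i\geq0$ for all $i$.
\item[(A2)] $(nu-v_i)((n+1)u-v_i)\geq0$ for all $i$ and all $n\in\N$.
\item[(A3)] $(nu-v_2)((n+2)u-v_2)\geq0$ whenever $n+1\in H$.
\end{enumerate}
Condition (A1) is a finite list of inequalities of degree at most $2$, each equation counting as two inequalities. It holds at $a^\circ=(0,\dots,0,1/\bar w)$.

\begin{lemma}\label{lem:arith}
If some $a\in B\cap\Z[1/P]^D$ satisfies \textup{(A1)--(A3)}, then $P\in\Fam$. Conversely, if $P\in\Fam$, some $a\in B\cap\Z[1/P]^D$ satisfies \textup{(A1)} with $u>0$ and $v=uw$, where $w\in\N^k$ and $w_2\notin H$.
\end{lemma}
\begin{proof}
If $u=0$, then $\zeta=1/\bar w$, so $\PF(\bar w)\subseteq P$. If $u\neq0$, put $w=v/u$. By (A1) and (A2), $w\in\N^k$ solves $\mathcal E$ and $\xi w_1=1$. By (A3), $w_2\notin H$. So $w_1\in W$ and $\PF(w_1)\subseteq P$. In both cases $P\in\Fam$ by (S1).

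Conversely, take $w$ as in \eqref{eq:W} with $w_1$ the product of the primes in $P$. Let $u$ be a sufficiently small power of $1/p$, put $v=uw$ and $\xi=1/w_1$, and choose $\zeta\in\Z[1/p]\cap[0,1]$ within $u$ of $1/\bar w$.
\end{proof}

\subsection{A box of gauges}

\begin{lemma}\label{lem:quad}
One can compute a $p$-group $G$, gauges $(x_a)_{a\in B}$, and two finite spanning sets $\mathcal L,\mathcal R\subset\Q G$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] Both $\|x_a-1\|_1$ and $\|x_a^{-1}-1\|_1$ are at most $\frac14$. If $p\in P$, then $x_a\in\Z[1/P]G$ if and only if $a\in\Z[1/P]^D$, and in that case $x_a^{-1}\in\Z[1/P]G$.
\item[\textup{(ii)}] A gauge $x$ satisfies $fx\geq0$ for all $f\in\mathcal L$ and $x^{-1}f'\geq0$ for all $f'\in\mathcal R$ if and only if $x=x_ag$ for some $a\in B$ and $g\in G$.
\item[\textup{(iii)}] For each rational polynomial $q$ of degree at most $2$, one can compute $f_q\in\Q G$ such that, for all $a\in B$, $(f_qx_a)(1)=q(a)$ and $(f_qx_a)(g)\geq0$ for $g\neq1$.
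\end{enumerate}
\end{lemma}

\begin{proof}
Let $b>2D$ be a power of $p$ and $G=(\Z/p)\wr(\Z/b)$. It is generated by commuting elements $t_i$ of order $p$, for $i\in\Z/b$, and an element $\sigma$ of order $b$ with $\sigma t_i\sigma^{-1}=t_{i+1}$. Put
\[e_i=\frac1p\sum_{l=0}^{p-1}t_i^{\,l},\qquad E_{ij}=\sigma^{i-j}(1-e_j)\prod_{l\neq j}e_l .\]
The $E_{jj}$ are orthogonal idempotents permuted by conjugation by $\sigma$. Hence $E_{ij}E_{j'l}$ equals $E_{il}$ if $j=j'$, and $0$ otherwise. Each $E_{ij}$ lies in $\Z[1/p]G$, has augmentation $0$, and has a coefficient equal to $-p^{-b}$. If $i\neq j$, then $E_{ij}(1)=0$.

From now on indices range over $-D,\dots,D$. Choose a power $\eta\leq1$ of $1/p$ so small that the polytope
\[\Phi=\Bigl\{1+\sum_{i<j}c_{ij}E_{ij}:\ c_{ij}\in\Q,\ |c_{ij}|\leq\eta\Bigr\}\]
lies within distance $\frac14$ of $1$ for $\|\cdot\|_1$. Set
\[\nu_a=\eta\sum_{i=1}^Da_i(E_{-i,0}+E_{0,i}),\qquad\text{so that}\qquad\nu_a^2=\eta^2\sum_{i,j=1}^Da_ia_jE_{-i,j},\quad\nu_a^3=0.\]
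Let $x_a=1+\nu_a+\nu_a^2\in\Phi$. Its inverse is $1-\nu_a$. These inverses form a polytope $\Phi'\subseteq\Phi$.

(i) The only point that needs proof is that $x_a\in\Z[1/P]G$ implies $a\in\Z[1/P]^D$. It follows from $E_{00}x_aE_{ii}=\eta a_iE_{0i}$ for $i\geq1$.

(ii) Let $\mathcal L$ and $\mathcal R$ generate the rational polyhedral cones
\[\{f:\ fy\geq0\text{ for all }y\in\Phi\}\quad\text{and}\quad\{f':\ y'f'\geq0\text{ for all }y'\in\Phi'\}.\]
Both cones have $J$ in their interior, so both sets span $\Q G$. Every $x_ag$ satisfies the inequalities in (ii).

Conversely, let $x$ satisfy them. For the form $(x,y)\mapsto(xy)(1)$, the two cones are dual to the cones generated by $\Phi G$ and by $G\Phi'$. By Farkas' lemma, and since all augmentations equal $1$, $x$ is a convex combination of elements $yg$ with $y\in\Phi$, and $x^{-1}$ is a convex combination of elements $g'y'$ with $y'\in\Phi'$. Hence $1=(xx^{-1})(1)$ is an average of the numbers $(ygg'y')(1)$.

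If $gg'=1$, this number equals $1$, because $yy'-1$ is a combination of the $E_{ij}$ with $i<j$. If $gg'\neq1$, it is at most $\|ygg'y'-gg'\|_1\leq(\frac54)^2-1<1$. So $gg'=1$ for all pairs of terms with positive weights. Thus a single $g$ occurs, and by convexity $x=yg$ and $x^{-1}=g^{-1}(1-\nu_a)$ for some $y\in\Phi$ and $a\in B$. It follows that $y=x_a$.

(iii) The elements $1$ and $E_{ij}$ with $i<j$ are linearly independent. Up to a non-zero factor, every monomial of degree at most $2$ in $a$ is a coordinate of $x_a$ on this family. So there is $f$ with $(fx_a)(1)=q(a)$ for all $a$. Now $(J-1)x_a=J-x_a$ has coefficient $0$ at $1$ and at least $\frac34$ elsewhere. Take $f_q=f+K(J-1)$ with $K\geq2\|f\|_\infty$.
\end{proof}

\section{Realizing Every Spectrum}\label{sec:real}

We now prove Theorem~\ref{thm:real}. A left end and a right end will force the gauge to come from a solution of (A1). Counters of all lengths will impose (A2). When $d\geq2$, counters whose last bit is masked by a tiling will impose (A3).

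\subsection{The automaton}

\paragraph{The two tests.}
Take the members of $\mathcal L$, the elements $f_q$ for the inequalities $q\geq0$ of (A1), and the element $2J+1$. Multiply each by a positive rational, the last one by a power of $1/p$, so that they lie in $\Z[1/p]G$ and their norms $\|\cdot\|_\infty$ add up to at most $\frac12$. Adjoin $J$ minus their sum. This is the left test $(f_o)$. Build the right test $(f'_o)$ from $\mathcal R$ in the same way. By Lemma~\ref{lem:quad},
\begin{equation}\label{eq:tests}
f_ox_a\geq0\quad\text{and}\quad x_a^{-1}f'_o\geq0\qquad\text{for all }o,\text{ whenever }a\in B\text{ satisfies (A1)}.
\end{equation}

\paragraph{Counters.}
Let $Z$ be a set of $p^2$ symbols containing $0,1,2,\star$. Let $M$ be the $Z\times Z$ matrix whose only non-zero entries are
\[M(0,0)=M(0,1)=M(1,1)=M(2,2)=1,\qquad M(0,2)=M(1,2)=2,\qquad M(\star,\star)=5.\]
For $1\leq i\leq k$, define a row vector $C^i\in(\Q G)^Z$ by
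\[C^i_0=\kappa f_{u^2},\qquad C^i_1=\kappa f_{-uv_i},\qquad C^i_2=\kappa f_{v_i^2-uv_i},\qquad C^i_\star=J,\]
its other entries being $0$. The rational $\kappa>0$ is chosen so that all entries lie in $\Z[1/p]G$ and $\|C^i_rx_a\|_\infty\leq\frac1{10}$ for $r=0,1,2$ and all $a\in B$. Put $C^{i,n}=C^iM^n$.

\begin{fact}\label{fact:count}
For all $a\in B$, all $i$ and all $n\in\N$:
\begin{enumerate}
\item[\textup{(i)}] for $r=0,1,2$, the coefficient of $1$ in $C^{i,n}_rx_a$ is respectively
\[\kappa u^2,\qquad\kappa u(nu-v_i),\qquad\kappa(nu-v_i)((n+1)u-v_i),\]
and the other coefficients are non-negative;
\item[\textup{(ii)}] $\sum_r\omega(r)C^{i,n}_rx_a\geq0$ for every $\omega:Z\to[\frac12,1]$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:quad}(iii) by induction on $n$. The columns of $M$ have sum at most $5$, so $\|C^{i,n}_rx_a\|_\infty\leq5^n/10$ for $r=0,1,2$, whereas $C^{i,n}_\star x_a=5^nJ$. Part (ii) follows from $\frac12>\frac3{10}$.
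\end{proof}

\paragraph{The local rule.}
A state consists of a \emph{letter}, which never changes, and an \emph{output}, which is overwritten at each step and never read. Besides its hidden element of $G$, each horizontal edge now carries an independent uniform hidden \emph{register} in $Z$. The registers on the left and right of a cell are written $r^-$ and $r^+$.

The letters are a blank with constant output, the wire letter, a left end with test $(f_o)$, a right end with test $(f'_o)$, and the letters in the table below. The latter output a bit. With $\theta=p^{-4}$, the table gives the weight of $1$, and $0$ has the complementary weight.
\begin{center}
\begin{tabular}{lll}
\toprule
Name & Letter & Weight of the output $1$\\
\midrule
head & $\head i$ \ $(1\leq i\leq k)$ & $\theta\,(C^i_{r^-}x)(h^+)$\\
link & $\link$ & $\theta\,M(r^+,r^-)$\\
reader & $\triangleleft$ & $\theta$ if $r^+=2$, otherwise $0$\\
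masked reader (only if $d\geq2$) & $\lozenge$ & $\theta$ if $r^+\in\{1,2\}$, otherwise $0$\\
\bottomrule
\end{tabular}
\end{center}
Once the registers are fixed, a head is a left end with test $(\theta C^i_{r^-},J-\theta C^i_{r^-})$. Applying Lemma~\ref{lem:inv} and then averaging over the registers, we obtain:
\begin{equation}\label{eq:inv}
\text{the weight of every output pattern lies in }\Z[1/p]\text{ and does not depend on }x.
\end{equation}
For $x=x_{a^\circ}$ all local weights are non-negative rationals, by \eqref{eq:tests} and Fact~\ref{fact:count}(i) with $n=0$. This gauge defines an SCA $\cA_0$. If $d=1$, we set $\cA=\cA_0$.

\paragraph{Tiles, for $d\geq2$.}
Each state now also contains a \emph{tile}, which never changes and may be blank. We work separately in each plane parallel to the first two axes. A \emph{component} is a connected component of the cells with non-blank tiles. A local rule declares some of these cells \emph{faulty}, and a component is \emph{closed} if it is finite and has no faulty cell. We arrange the following.
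\begin{enumerate}
\item[(T1)] If a letter $\lozenge$ lies in a closed component, then the letters read rightwards from it begin with $\lozenge\,\link^n\head2$ for some $n$ with $n+1\in H$.
\item[(T2)] If $n+1\in H$, there is a finite rectangle of tiles that forms a closed component containing the $\lozenge$, whenever the non-blank letters are $\lozenge\,\link^n\head2$, a sufficiently long wire, and a right end.
\end{enumerate}
This is the usual drawing of a halting computation by tiles. Take a Turing machine that halts exactly on the one-way tapes beginning with a word as in (T1). Non-blank tiles are cells of its space-time diagram, with marks for the two side walls, the first row and the last row. A cell is faulty if it violates one of the following local requirements.
\begin{itemize}
\item A tiled $\lozenge$ is a lower left corner and carries the machine in its initial state.
\item The first row extends to a right wall and copies the letters onto the tape.
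\item Above each row that is not marked last comes the next configuration, between the same walls. The machine does not cross a wall.
\item The mark ``last'' is constant along a row, and is allowed on the machine's cell only in a halting state.
\end{itemize}
In a closed component, the rows built from a $\lozenge$ must come to an end, which gives (T1). Drawing a halting computation gives (T2).

\paragraph{Masks, for $d\geq2$.}
Orient the edges along the axes. Attach an independent uniform element of $\Z/p$ to each edge inside a component and to each faulty cell. The \emph{mask} of a cell in a component is the sum over its outgoing edges, minus the sum over its incoming edges, plus its own element if it is faulty.

On a closed component the masks add up to $0$. On the other components they are independent and uniform. Indeed, a finite linear combination of masks is the zero linear form only if its coefficients are constant on components and vanish at faulty cells. So every non-trivial combination supported on non-closed components is uniform.

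The automaton $\cA$ runs $\cA_0$ but does not display the bits of the masked readers. Instead, each cell with a non-blank tile also displays its mask, to which it adds its bit if its letter is $\lozenge$. Consequently,
\begin{equation}\label{eq:hidden}
\text{bits of masked readers outside closed components do not affect the law of the outputs.}
\end{equation}

In every dimension, $\cA$ ignores old outputs and preserves the rest of the state, so $\cS_{\cA^t}=\cS_\cA$. Its probabilities lie in $\Z[1/p]$ by \eqref{eq:inv}. This proves Theorem~\ref{thm:real}(a). Every step of the construction is effective.

\subsection{Negative results}

\begin{proof}[Proof of Theorem~\ref{thm:real}\textup{(b)}]
Let $P\in\Spec(\cA)$. By (a) and Fact~\ref{fact:pres}, some $\grp{\cA}{m,1,0}$ has a $P$-presentation. A wire output is uniform on $G$, so $p\in P$. Lemma~\ref{lem:inv} gives the following probes, each word ending at position $0$.
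\begin{itemize}
\item A left end, with the event that it outputs $o$. The effect is $f_o$.
\item The word $\triangleleft\,\link^n\head i$, with the event that all its bits are $1$. The effect is $\theta^{n+2}|Z|^{-n-1}C^{i,n}_2$.
\item For $n+1\in H$, the word $\lozenge\,\link^n\head2$ with the rectangle of (T2), and the event that all its bits are $1$. The bit of $\lozenge$ is observable as the sum of the masked values displayed on the rectangle. The effect is $\theta^{n+2}|Z|^{-n-1}(C^{2,n}_1+C^{2,n}_2)$.
\end{itemize}
Let $x$ be the gauge given by Lemma~\ref{lem:rigid}. By Lemma~\ref{lem:quad}(ii), $x=x_ag$ for some $a\in B$ and $g\in G$. Right multiplication by $g$ only permutes coefficients. So for every effect $f$, the element $fx_a$ has non-negative coefficients in $\Z[1/P]$.

In particular $(2J+1)x_a=2J+x_a$ lies in $\Z[1/P]G$, whence $a\in\Z[1/P]^D$ by Lemma~\ref{lem:quad}(i). By Lemma~\ref{lem:quad}(iii) and Fact~\ref{fact:count}(i), the inequalities $(fx_a)(1)\geq0$ for the three kinds of probes give (A1), (A2) and (A3) respectively. Lemma~\ref{lem:arith} shows that $P\in\Fam$.
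\end{proof}

\subsection{Positive results}

\noindent\emph{Outline of the proof.} We change the gauge to one with coefficients in $\Z[1/P]$. Some weights at the heads become negative. They become non-negative again when each head is sampled together with a bounded number of cells on its left.

\begin{proof}[Proof of Theorem~\ref{thm:real}\textup{(c)}]
Let $P\in\Fam$. Take $a$ and $w$ from the second part of Lemma~\ref{lem:arith}, let $n_0=\max_iw_i$, and use the gauge $x_a$. All local weights lie in $\Z[1/P]$. By \eqref{eq:tests}, they are non-negative except at heads.

Consider a head $\head i$. Let $n$ be the number of consecutive links immediately on its left, capped at $n_0$. We group the head and these $n$ links into a \emph{cluster}. Going leftwards from the head, call their bits $b=(b_0,\dots,b_n)$ and the registers on their left edges $r_0,\dots,r_n$. Put
\[X_1(r)=\theta C^i_r,\qquad X_0(r)=J-\theta C^i_r,\qquad M_1=\theta M,\qquad M_0(r,r')=1-\theta M(r,r').\]
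For $\omega:Z\to\Q_{\geq0}$, let
\[\Psi(b,\omega)=\sum_{r_0,\dots,r_n}X_{b_0}(r_0)\prod_{j=1}^nM_{b_j}(r_{j-1},r_j)\ \omega(r_n).\]

\emph{If some bit of $b$ is $0$, then $\Psi(b,\omega)x_a\geq0$.} If $b_0=0$, this holds because every $X_0(r)x_a$ is non-negative. Otherwise let $j\geq1$ be the position of the first $0$. Then $\Psi(b,\omega)$ is a non-negative combination of the elements $\sum_rC^{i,j-1}_rM_0(r,r')$ with $r'\in Z$. The entries of $M_0$ lie in $[\frac12,1]$, so Fact~\ref{fact:count}(ii) applies.

If all bits are $1$, then
\begin{equation}\label{eq:ones}
\Psi(b,\omega)x_a=\theta^{n+1}\sum_r\omega(r)C^{i,n}_rx_a .
\end{equation}
We now average the weights of the cluster over $r_0,\dots,r_{n-1}$, and in some cases over $r_n$. In each case the resulting weight is a positive multiple of $(\Psi(b,\omega)x_a)(h^+)$, where $h^+$ is the hidden element to the right of the head. So only \eqref{eq:ones} has to be checked.

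\begin{enumerate}
\item \emph{$n=n_0$.} We keep $r_n$ as a hidden variable shared with the next cell, and $\omega$ is the indicator of its value. Since $n\geq w_i$, every $C^{i,n}_rx_a$ is non-negative by Fact~\ref{fact:count}(i).

\item \emph{$n<n_0$, and the next cell on the left is neither $\triangleleft$ nor $\lozenge$.} No other cell uses $r_n$, so we average over it too. Then $\omega=1$, and Fact~\ref{fact:count}(ii) applies.

\item \emph{$n<n_0$, and the next cell is $\triangleleft$, or is $\lozenge$ with $w_i\neq n+1$.} We add this cell to the cluster and average over $r_n$. If its bit is $0$, then $\omega$ takes values in $[1-\theta,1]$ and Fact~\ref{fact:count}(ii) applies. If its bit is $1$, the coefficient of $1$ in \eqref{eq:ones} is a positive multiple of $(n-w_i)(n+1-w_i)$ for $\triangleleft$, and of $(n-w_i)(n+2-w_i)$ for $\lozenge$. In both cases it is non-negative, and so are the other coefficients.

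\item \emph{$n<n_0$, the next cell is $\lozenge$, and $w_i=n+1$.} We call this masked reader \emph{exceptional}, set its bit to $0$, and treat the cluster as in case~2.
\end{enumerate}

The clusters are disjoint, have at most $n_0+1$ cells, and are recognized locally from the letters. Given the remaining hidden variables, the weights of a cluster are non-negative, add up to $1$ and lie in $\Z[1/P]$. Only finitely many such conditional laws occur. Hence one die whose number of faces has its prime factors in $P$ can generate the hidden variables, sample each cluster from the random symbol of its head, and sample all other cells. This is a translation-invariant local rule.

Take any finite union of clusters and of other cells, containing no exceptional reader. The probability of a pattern there equals its weight in the gauge $x_a$, since we have only changed the order of summation. By \eqref{eq:inv}, it equals its probability under $\cA_0$. If $d=1$ there are no exceptional readers, and we are done.

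If $d\geq2$, we add the masks as in $\cA$. An exceptional reader is never in a closed component, since (T1) would then give $i=2$ and $w_2=n+1\in H$. By \eqref{eq:hidden}, setting its bit to $0$ does not change the law of the outputs. We have obtained a $P$-presentation of $\cA$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:real} and~\ref{thm:main}.

\section{Consequences}\label{sec:cons}

\subsection{Comparing random sources}

\begin{corollary}
The implication ``if $P,P'\in\Spec(\cA)$ then $P\cap P'\in\Spec(\cA)$'' holds for all $\cA$ if and only if $P$ and $P'$ are disjoint or one contains the other.
\end{corollary}
\begin{proof}
The nested case is trivial, and the disjoint case follows from (S2). Otherwise, the sets containing $P$ or $P'$ form a spectrum by Theorem~\ref{thm:main}, and $P\cap P'$ is not among them.
\end{proof}

\subsection{Correlation-free automata}

\begin{corollary}\label{cor:cf}
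Theorem~\ref{thm:main} remains true for correlation-free SCA.
\end{corollary}
\begin{proof}
Deterministic automata give the trivial spectrum. Otherwise take $\cA$ from Theorem~\ref{thm:real}. We may assume that it never uses the random symbol of an entirely blank cell: each cell draws spare hidden variables for its edges, to be used when its neighbor is blank.

Define a correlation-free $\cC$ with three phases. A cell in phase~0 holds a state of $\cA$. It stores its random symbol and enters phase~1. A cell in phase~1 applies the rule of $\cA$ to the stored states and symbols, reading cells in other phases as blank, and enters phase~2. Cells in phase~2 never change.

After $t\geq2$ steps, the cells that started in phase~1 or~2 hold a deterministic local function of the initial configuration. The cells that started in phase~0 are distributed as under $\cA$, applied with all the other cells made blank. So a $P$-presentation of $\cA$ gives one of $\cC^2$. Conversely, take a $P$-presentation of $\grp{\cC}{m,t,0}$, where we may assume $t\geq2$. Feeding it with configurations in phase~0 and forgetting the phase gives a $P$-presentation of $\grp{\cA}{m,1,0}$. Thus $\Spec(\cC)=\Spec(\cA)$.
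\end{proof}

Simulators can be taken correlation-free as well, even for $\simu_\pi$. The correlation-free rule $((c,c',r),s)\mapsto(F(c',r),c,s)$ on $Q\times Q\times R$ has a square whose first component is $F(c,s)$, where $s$ is the first random configuration. This answers the second open question of \cite[Section~10]{AST}.

\subsection{Recap of decidability results}

\begin{corollary}\label{cor:undec}
Fix a finite set $P$ of primes and $p\in P$. The problems ``does $\cA$ have a $P$-presentation?'' and ``is $P\in\Spec(\cA)$?'' are $\Sigma^0_1$-complete if $d=1$ and $\Sigma^0_2$-complete if $d\geq2$. Hardness already holds for automata whose probabilities all lie in $\Z[1/p]$. For the second problem it also holds for correlation-free automata.
\end{corollary}
\begin{proof}
The upper bounds are obtained as for (S3). Choose a prime $q\notin P$. Given a sentence $\psi$ that is $\Sigma^0_1$ if $d=1$ and $\Sigma^0_2$ if $d\geq2$, let $\Fam$ consist of the sets $P'\ni p$ such that $q\in P'$ or $\psi$ is true. This family satisfies (S1) and (S3), and contains $\{p,q\}$. It contains $P$ if and only if $\psi$ is true. Apply Theorem~\ref{thm:real} and the construction of Corollary~\ref{cor:cf}.
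\end{proof}

\begin{center}
\begin{tabular}{lcc}
\toprule
\bfseries Problem & $d=1$ & $d\geq2$\\
\midrule
$\cS_\cA=\cS_\cB$ (from \cite{AST}) & decidable & undecidable\\
$\cA$ can be run on fair bits & $\Sigma^0_1$-complete & $\Sigma^0_2$-complete\\
$\cA$ can be simulated from fair bits & $\Sigma^0_1$-complete & $\Sigma^0_2$-complete\\
\bottomrule
\end{tabular}
\end{center}

\section{Open Problems}\label{sec:open}

Our lower bound relies on wires written in the initial configuration, and our correlation-free examples freeze after two steps. This leaves the following questions about restricted classes.
\begin{itemize}
\item Suppose that $\cS_\cA(c)$ does not depend on $c$, so that $\cA$ generates a single stationary random field. Is the spectrum then determined by the denominators of the probabilities?
\item Which spectra occur among correlation-free automata whose local transition probabilities are all positive?
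\item Which spectra occur among number-conserving automata?
\end{itemize}

\end{document}
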